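\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\renewcommand{\P}{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\m{{\mathfrak m}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\Tr{{\rm Tr}}

\title[Periods of curves in Bianchi IX gravity models]{Motives and periods of curves in the heat expansion of Bianchi IX gravity models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

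\begin{abstract}
We determine which numbers occur as heat coefficients of the Dirac--Laplacian of an algebraic Bianchi IX metric, after integration in time. All the coefficients of one metric are periods of the relative motive of a single curve, which is mixed Tate exactly in genus zero. Conversely, in every order, each real period of a curve that is a heat coefficient of some smooth metric on the four-sphere is the heat coefficient of an algebraic Bianchi IX metric. We also compute the motive that Fan, Fathizadeh and Marcolli attach to the coefficients at fixed time, and we find all number fields over which it is mixed Tate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetic of the Seeley-deWitt coefficients $a_{2n}$, which govern the large energy expansion of the spectral action \cite{CC}. For a homogeneous cosmological model one has $a_{2n}=\int\alpha_{2n}(t)\,dt$. Fathizadeh and Marcolli \cite{FM} related the densities $\alpha_{2n}$ of the Robertson--Walker metrics to mixed Tate motives, and formulas for these densities in all orders were later found in \cite{FKM}. For the Bianchi IX metrics, Fan, Fathizadeh and Marcolli proved a rationality theorem in \cite{FFM1}, and a modularity theorem for gravitational instantons in \cite{FFM2}. In \cite{FFM3} they wrote $\alpha_{2n}$ as a period of a complement of a quadric and two hyperplanes in $\A^{2n+4}$. Their main theorem says that the resulting motive is mixed Tate over a number field containing $\sqrt{-1}$ and certain square roots formed from the scale factors. The motivic results of \cite{FM,FFM3} hold at a fixed time, and I know of no counterpart for the spectral invariants $a_{2n}$ themselves.

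\smallskip

Here we carry out the integration in time, for metrics whose scale factors live on an algebraic curve (Definition~\ref{algdef}). One motive, independent of $n$, accounts for all the $a_{2n}$, and it is mixed Tate precisely when the curve has genus zero (Theorems~\ref{periodthm} and~\ref{curvemot}). Our main result is that this description cannot be sharpened. Let $\cP^1$ be the space of $1$-periods, that is, of periods of curves over $\bar\Q$. We prove in Theorem~\ref{mainthm} that, for every $n\geq0$,
\[
\{a_{2n}(g): g \text{ an algebraic Bianchi IX metric on } \bS^4\}=\cP^1\cap I_n ,
\]
where $I_0=(0,\infty)$, $I_2=(-\infty,\frac{11}{90}]$, and $I_n=\R$ otherwise. The interval $I_n$ is the range of $a_{2n}$ on all Riemannian metrics on $\bS^4$. In genus zero the same holds with $\cP^1$ replaced by the space of linear forms in logarithms. Any finite number of coefficients can be prescribed together, within an open set (Theorem~\ref{simthm}). We also give the optimal form of the theorem of \cite{FFM3}. We compute its motive without extending the field, and obtain necessary and sufficient conditions for it to be mixed Tate, with rational and with integral coefficients (Theorem~\ref{quadthm}).

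\smallskip

The main result is comparable in spirit to the universality theorem of Belkale and Brosnan for graph hypersurfaces \cite{BB}, although the methods are unrelated. We control periods by finite dimensional families of perturbations followed by Runge approximation. This technique comes from the theory of minimal surfaces: see Alarc\'on and Forstneri\v c \cite{AF}, and \cite{AL} for an algebraic version. To apply it we need a family of metrics on which all heat densities are polynomial in one function and have independent variations, and we need solutions defined over the real algebraic numbers.

\section{Bianchi IX metrics and heat densities}

Let $\sigma_1,\sigma_2,\sigma_3$ be left-invariant forms on $SU(2)$ with $d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically. In Euler angles, $\sigma_1^2+\sigma_2^2=d\eta^2+\sin^2\eta\,d\phi^2$ and $\sigma_3=d\psi+\cos\eta\,d\phi$, and $\sigma_1\wedge\sigma_2\wedge\sigma_3$ has total mass $16\pi^2$. Given positive scale factors $w_i(t)$, put $A_i=w_1w_2w_3/w_i^2$ and $\nu=w_1w_2w_3\,dt$. The Bianchi IX metric of \cite{FFM3} is then
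\begin{equation}\label{metric}
g=\frac{\nu^2}{A_1A_2A_3}+A_1\sigma_1^2+A_2\sigma_2^2+A_3\sigma_3^2 ,
\end{equation}
with volume form $\nu\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$.

Let $D$ be the Dirac operator. On the diagonal, the trace of the kernel of $e^{-sD^2}$ has an expansion $(4\pi s)^{-2}\sum_n\tau_ns^n$. Each $\tau_n$ is a universal linear combination of complete contractions of the curvature and its covariant derivatives. It satisfies $\tau_n(\lambda g)=\lambda^{-n}\tau_n(g)$, and $\tau_0=4$, $\tau_1=-{\rm Scal}/3$, see \cite{Gil}. Integrating over $SU(2)$ gives
\begin{equation}\label{alpha}
\alpha_{2n}\,dt=\tau_n\,\nu,\qquad a_{2n}=\int\tau_n\,\nu .
\end{equation}

We call $g$ \emph{compact} if $t$ runs over a circle, or if $t$ runs over an open interval and $g$ extends smoothly to a compact manifold obtained by adding one orbit at each end. This covers $\bS^1\times\bS^3$, the sphere $\bS^4\subset\C^2\times\R$, and slabs $[t_0,t_1]\times\bS^3$. On a closed spin manifold, $\Tr(e^{-sD^2})\sim\sum_n a_{2n}s^{n-2}$. In the other cases we take \eqref{alpha} as the definition of $a_{2n}$.

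\begin{lem}\label{ringlem}
Write $\partial A=dA/\nu$. Then $\tau_n$ is given by a universal element of the ring $\cR=\Q[A_i^{\pm1},\partial A_i,\partial^2A_i,\dots]$.
\end{lem}

\begin{proof}
The frame dual to $(\nu,\sigma_1,\sigma_2,\sigma_3)$ has constant structure functions, and its Gram matrix is invertible over $\cR$. By the Koszul formula, the curvature and its covariant derivatives have components in $\cR$. Thus $\tau_n\in\cR\otimes\R$. Expressing $A_i$ and $\partial$ through the $w_i$ embeds $\cR$ in $\Q[w_i^{\pm1},w_i',w_i'',\dots]$. The rationality theorem of \cite{FFM1} says that $\alpha_{2n}$ belongs to this last ring, so $\tau_n\in\cR$.
\end{proof}

\subsection{Biaxial metrics}

For positive functions $f(x)$ and $h(x)$, consider
\begin{equation}\label{biax}
g_{f,h}=\frac{dx^2}{f}+h\,(\sigma_1^2+\sigma_2^2)+f\,\sigma_3^2 .
\end{equation}
This is \eqref{metric} with $A_1=A_2=h$, $A_3=f$ and $\nu=h\,dx$. Set $L_n=h\tau_n$, so that $\alpha_{2n}\,dt=L_n\,dx$. From now on primes denote derivatives in $x$.

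\begin{lem}\label{polylem}
The density $L_n$ contains no negative powers of $f$. That is, it belongs to $\Q[f,f',\dots,h^{\pm1},h',\dots]$.
\end{lem}

\begin{proof}
We use a complex form of the Eddington--Finkelstein substitution. The complex coframe
\[
\theta^0=dx,\quad \theta^1=d\eta,\quad\theta^2=\sin\eta\,d\phi,\quad\theta^3=\sigma_3-i\,dx/f
\]
satisfies $d\theta^0=d\theta^1=0$, $d\theta^2=\cot\eta\;\theta^1\wedge\theta^2$ and $d\theta^3=-\theta^1\wedge\theta^2$. In this coframe
\[
g_{f,h}=2i\,\theta^0\theta^3+f\,(\theta^3)^2+h\big((\theta^1)^2+(\theta^2)^2\big).
\]
The block $\left(\begin{smallmatrix}0&i\\ i&f\end{smallmatrix}\right)$ of the Gram matrix has determinant $1$. Complete contractions can be computed in any frame of the complexified tangent bundle. By the Koszul formula they are therefore polynomials in $\cot\eta$, $h^{-1}$, and the $f^{(j)}$, $h^{(j)}$. Setting $\eta=\pi/2$ removes $\cot\eta$, and the coefficients are rational by Lemma~\ref{ringlem}.
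\end{proof}

Let $p_n(c)$ be the polynomial obtained from $L_n$ by taking the constant functions $f=c$ and $h=1$. Recall from \cite{Bar} that on the unit spheres $\bS^2$, $\bS^3$, $\bS^4$ the trace $\Tr(e^{-sD^2})$ equals, respectively,
\begin{equation}\label{spheres}
4\sum_{j\geq1}je^{-sj^2},\qquad \sum_{j\in\Z+\frac12}\big(j^2-\tfrac14\big)e^{-sj^2},\qquad \frac43\sum_{j\geq1}(j^3-j)e^{-sj^2}.
\end{equation}
For odd $b>0$, the Mellin transform gives
\begin{equation}\label{mellin}
\sum_{j\geq1}j^be^{-sj^2}\sim\tfrac12\Gamma\big(\tfrac{b+1}2\big)s^{-(b+1)/2}+\sum_{m\geq0}\zeta(-b-2m)\frac{(-s)^m}{m!}.
\end{equation}

\begin{lem}\label{plem}
For $n\geq1$ we have $p_n(0)=-4|B_{2n}|/n!<0$, where $B_{2n}$ is the Bernoulli number. Moreover $p_1(c)=(c-4)/6$, and $p_n(1)=0$ for $n\geq2$.
\end{lem}

\begin{proof}
The structure functions of the orthonormal coframe $dx/\sqrt c$, $\theta^1$, $\theta^2$, $\sqrt c\,\sigma_3$ converge, with all derivatives, to those of $\bS^2\times\R^2$ as $c\to0$. So $p_n(0)$ is the value of $\tau_n$ on this product, and \eqref{spheres} gives $\sum_np_n(0)s^n\sim8s\sum_{j\geq1} je^{-sj^2}$. The first claim follows from \eqref{mellin}. The scalar curvature of $g_{c,1}$ is $2-c/2$, which gives $p_1$. Finally, $g_{1,1}$ is the product of a line and a round three-sphere. By Poisson summation, the expansion of the second series in \eqref{spheres} contains only the powers $s^{-3/2}$ and $s^{-1/2}$. Hence $p_n(1)=0$ for $n\geq2$.
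\end{proof}

For a differential polynomial $\Lambda$ in a function $u$, we write $\delta\Lambda/\delta u=\sum_j(-d/dx)^j\,\partial\Lambda/\partial u^{(j)}$ for the Euler--Lagrange expression.

\begin{cor}\label{indep}
The differential polynomials $\delta L_n/\delta f$, $n\geq1$, are linearly independent.
\end{cor}

\begin{proof}
At $f=c$ and $h=1$ the expression $\delta L_n/\delta f$ equals $dp_n/dc$, which is a nonzero polynomial by Lemma~\ref{plem}. Multiplying the metric by $\lambda$ multiplies each of $x$, $f$, $h$ by $\lambda$. So if $f^{(j)}$ and $h^{(j)}$ are given weight $1-j$, then $L_n$ is homogeneous of weight $1-n$ and $\delta L_n/\delta f$ is homogeneous of weight $-n$. Nonzero elements of distinct weights are independent.
\end{proof}

\subsection{Metrics on the four-sphere}

Put $\rho=x(1-x)$ for $x\in[0,1]$. The unit sphere $\bS^4$ has metric $g_{\rho,\rho}$, where $1-2x$ is the height function. Let $\cB$ be the convex set of triples $(\lambda,F,H)$ with $\lambda>0$ and $F,H\in C^\infty([0,1],\R)$, such that $1+\rho F>0$ and $1+\rho H>0$. We identify such a triple with the metric
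\begin{equation}\label{family}
\lambda\,g_{f,h},\qquad f=\rho+\rho^2F,\qquad h=\rho+\rho^2H .
\end{equation}
For this metric $\alpha_{2n}\,dt=\lambda^{2-n}L_n\,dx$.

\begin{lem}\label{spherelem}
Every element of $\cB$ is a smooth metric on $\bS^4$. After the substitution \eqref{family},
\[
L_n\in\Q[x,F,F',\dots,H,H',\dots,(1+\rho H)^{-1}].
\]
\end{lem}

\begin{proof}
The function $x$ is smooth on $\bS^4$. So is the form $\rho\sigma_3$, which is dual to the rotation field $\partial_\psi$ for the round metric. We have
\[
g_{f,h}=(1+\rho H)\,g_{\rho,\rho}-\frac{F+H+\rho FH}{1+\rho F}\,dx^2+(F-H)(\rho\sigma_3)^2 .
\]
This tensor is smooth and agrees with the round metric at the poles, which proves the first claim.

By Lemma~\ref{polylem}, $L_n=\Pi/(\rho^b(1+\rho H)^b)$ for some $b$ and some polynomial $\Pi$ in $x$ and the jets of $F,H$. The jets at $x=0$ of elements of $\cB$ are arbitrary. If $x^b$ did not divide $\Pi$, we could choose them so that $L_n$ is unbounded near $x=0$. This is impossible for a smooth metric on $\bS^4$. For the same reason $(1-x)^b$ divides $\Pi$.
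\end{proof}

\section{Seeley-deWitt coefficients and periods of curves}

A \emph{$1$-period} is a finite sum of integrals $\int_\sigma\omega$, where $\omega$ is a rational differential on a smooth projective curve over $\bar\Q$, and $\sigma$ is a path with algebraic endpoints that avoids the poles of $\omega$, see \cite{HW}. These numbers form a $\bar\Q$-vector space $\cP^1$. Curves of genus zero give the subspace $\cP^{\log}$ spanned by $1$ and all determinations of logarithms of nonzero algebraic numbers.

\subsection{Integration in the time variable}

\begin{defn}\label{algdef}
A compact Bianchi IX metric is \emph{algebraic} over a number field $k\subset\R$ if there is a smooth projective geometrically connected curve $C$ over $k$ with the following properties.
\begin{enumerate}
\item The time interval is identified with the interior of an embedded closed arc $\gamma\subset C(\R)$ with endpoints in $C(k)$, or the time circle is identified with a component $\gamma$ of $C(\R)$.
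\item Under this identification the $A_i$ belong to $k(C)$, and $\nu$ is a rational differential defined over $k$.
\end{enumerate}
The metric is \emph{rational} if $C$ can be taken of genus zero.
\end{defn}

The definition includes slabs on which the $w_i$ are analytic and algebraic over $\Q(t)$, but it does not require $t$ to be an algebraic function. The round sphere is rational. Positive genus already occurs among solutions of the Einstein equations. The triaxial instantons of \cite{BGPP} have $A_i=y/(x-x_i)$ and $\nu=dx/2$ on the elliptic curve $y^2=\prod_i(x-x_i)$.

Let $\Delta\subset C(\bar\Q)$ be the set of poles of the forms $\tau_n\nu$, $n\geq0$, and put $C^\circ=C\smallsetminus\Delta$.

\begin{thm}\label{periodthm}
Let $g$ be algebraic over $k$. The set $\Delta$ is finite and disjoint from $\gamma$, and every $a_{2n}$ is a period of $H^1(C^\circ,\partial\gamma)$. In particular $a_{2n}\in\cP^1$, and
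\[
\dim_k\sum_{n\geq0}k\,a_{2n}\leq 2\,{\rm genus}(C)+\#\Delta+1 .
\]
If $g$ is rational, then $a_{2n}\in\cP^{\log}$ for all $n$.
\end{thm}

\begin{proof}
By Lemma~\ref{ringlem}, $\tau_n\nu$ is a rational differential over $k$. Its poles lie among the zeros and poles of $A_1,A_2,A_3,\nu$, so $\Delta$ is finite. The function $\tau_n$ is bounded on $\gamma$ by compactness, and $\int_\gamma|\nu|$ is finite because the volume is finite. Hence neither $\tau_n$ nor $\nu$ has a pole on $\gamma$. The form $\tau_n\nu$ thus defines a class in the $k$-vector space $H^1_{dR}(C^\circ,\partial\gamma)$, whose dimension is at most the stated bound. Its pairing with $\gamma$ is $a_{2n}$. The last claim follows from partial fractions.
\end{proof}

\begin{rem}
W\"ustholz proved that the integral of a rational differential over $\bar\Q$ along a closed path is zero or transcendental, see \cite[\S1.1]{HW}. Each $a_{2n}$ of an algebraic Bianchi IX metric on $\bS^1\times\bS^3$ is therefore zero or transcendental.
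\end{rem}

\subsection{A normal form for periods}

Let $\K=\bar\Q\cap\R$. An \emph{admissible curve} consists of a geometrically connected affine curve $Y$ over $\K$, a finite \'etale map $x:Y\to\A^1\smallsetminus S$, and a lift $\gamma\subset Y(\R)$ of $[0,1]$. Here $S\subset\bar\Q$ is finite, stable under complex conjugation, and disjoint from $[0,1]$. The operator $d/dx$ is a derivation of $\cO(Y)$. We are free to enlarge $S$ subject to these conditions, removing the corresponding fibres from $Y$.

The next lemma is a one-dimensional variant of Ayoub's presentation of periods as integrals of algebraic functions over cubes \cite{Ay}.

\begin{lem}\label{normal}
Given finitely many real numbers $P_n\in\cP^1$, there are an admissible curve $Y$ and functions $\varphi_n\in\cO(Y)$ with $P_n=\int_\gamma\varphi_n\,dx$. If all $P_n$ lie in $\cP^{\log}$, one can take $Y=\A^1\smallsetminus S$.
\end{lem}

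\begin{proof}
Call an analytic function on $[0,1]$ \emph{good} if it is algebraic over $\bar\Q(x)$ and all its branches are holomorphic at every point of $[0,1]$. Good functions form a $\bar\Q$-vector space which is stable under complex conjugation.

Consider one integral $\int_\sigma\omega$. Choose a reduced effective divisor of large degree that contains the endpoints of $\sigma$ and no pole of $\omega$. By Riemann--Roch it is the polar divisor of a rational function. After a M\"obius transformation we obtain a function $z$ over $\bar\Q$ whose value at the endpoints lies outside the finite set
\[
\Theta=\{\text{critical values of }z\}\cup z(\text{poles of }\omega)\cup\{\infty\}.
\]
A small deformation of $\sigma$ with fixed endpoints turns it into a lift of a polygonal path in $\C\smallsetminus\Theta$ with algebraic vertices. Parametrize each segment affinely by $x\in[0,1]$. Then $\omega$ pulls back to a good function times $dx$. Adding these functions and taking the real part, we get real good functions $\varphi_n$ with $P_n=\int_0^1\varphi_n\,dx$.

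The field generated over $\K$ by $x$ and the $\varphi_n$ consists of real meromorphic functions on $[0,1]$, so $\K$ is algebraically closed in it. It is unramified over the points of $[0,1]$. Let $S$ contain its finite branch points and the finite images of the poles of the $\varphi_n$, and let $Y$ be the normalization of $\A^1\smallsetminus S$ in this field. For periods in $\cP^{\log}$ we take $z$ to be the coordinate of $\P^1$, and then $\varphi_n\in\K(x)$.
\end{proof}

\section{Periods as Seeley-deWitt coefficients}

The coefficients depend nonlinearly on the metric. Equating them to given transcendental numbers is also not an algebraic condition over $\K$. We therefore impose a stronger condition which is algebraic, namely equality of classes in relative de Rham cohomology.

\subsection{Prescribing cohomology classes}

\begin{prop}\label{keyprop}
Let $Y$ be an admissible curve and let $\Lambda_1,\dots,\Lambda_N\in\cO(Y)[u,u',\dots,u^{(r)}]$. Put $E_n=\delta\Lambda_n/\delta u$. Suppose that $u_*\in C^\infty([0,1],\R)$ satisfies
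\begin{enumerate}
\item $\int_\gamma\Lambda_n(u_*)\,dx=0$ for all $n$;
\item the functions $E_1(u_*),\dots,E_N(u_*)$ on $\gamma$ are linearly independent.
\end{enumerate}
Then, after enlarging $S$, there are functions $u\in\cO(Y)$, arbitrarily $C^r$-close to $u_*\circ x$ on all of $x^{-1}([0,1])$, such that
\[
\Lambda_n(u)\,dx=dG_n,\qquad G_n\in\cO(Y),\qquad G_n|_{\partial\gamma}=0\qquad(1\leq n\leq N).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a graph carrying the homology.} Choose a rectangle $R=[-\epsilon,1+\epsilon]\times[-\epsilon,\epsilon]\subset\C$ such that neither $R$ nor the four lines through its sides meet $S$. Add finitely many horizontal and vertical lines, avoiding $S$, until the points of $S$ lie in distinct bounded cells. Do this symmetrically under conjugation and without using the real axis. Merge the cells inside $R$ into one. Then enlarge $S$ so that each bounded cell contains exactly one of its points.

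Let $T$ be the union of the boundaries of the bounded cells. Its vertices are the grid points on $T$ and the points of $T\cap\R$. The graph $T$ is disjoint from $[0,1]$ and is a deformation retract of $\C\smallsetminus S$. Hence $\Gamma=x^{-1}(T)$ is a deformation retract of $Y(\C)$. Conjugation maps no edge of $\Gamma$ to itself. Let $\cE$ contain one oriented edge from each conjugate pair.

Let $\cF$ be the real vector space of complex functions $u$ on $\Gamma\sqcup x^{-1}([0,1])$ that are smooth on each arc, vanish near the vertices of $\Gamma$, and satisfy $u(\bar y)=\overline{u(y)}$. Derivatives along an arc are taken with respect to the complex coordinate $x$. Define
\[
\Psi(u)=\Big(\Big(\int_\gamma\Lambda_n(u)\,dx\Big)_n,\ \Big(\int_e\Lambda_n(u)\,dx\Big)_{n,\,e\in\cE}\Big)\in\R^N\times(\C^N)^{\cE}.
\]
The same formula defines $\Psi$ on $\cO(Y)\otimes_\K\R$.

\smallskip

\emph{Step 2: a smooth solution.} Fix $e\in\cE$ and two disjoint open subarcs $e_1,e_2$ of its interior. By (2), the polynomials $E_n$ are linearly independent over $\C$. Since $Y(\C)$ is connected, they remain independent as functions of a point of $e_1$ and a jet in $\C^{2r+1}$. So there are $N$ pairs (point, jet) at which the matrix of values of the $E_n$ is invertible. By continuity we may take the $N$ points distinct. Choose $v_0\in C_c^\infty(e_1,\C)$ with these jets. The functions $E_n(v_0)$ are then independent on $e_1$, and there are $v_1,\dots,v_N\in C_c^\infty(e_1,\C)$ with $\det\big(\int_eE_n(v_0)v_m\,dx\big)\neq0$.

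Consider the map
\[
\Phi(v)=\Big(\int_e\big(\Lambda_n(v)-\Lambda_n(0)\big)\,dx\Big)_n\in\C^N .
\]
On the complex span of $v_0,\dots,v_N$ it is polynomial, and integration by parts shows that it is submersive at $v_0$. By Chevalley's theorem, the image of its submersive locus contains a nonempty Zariski open set $O_1\subset\C^N$. In the same way $e_2$ gives a set $O_2$. We have $O_1+O_2=\C^N$, since $O_1$ meets $c-O_2$ for every $c$. Moreover $\Phi$ is additive on functions with disjoint supports. Hence there is a function $u_e$, compactly supported in the interior of $e$, at which the integrals $\int_e\Lambda_n(u_e)\,dx$ all vanish and have surjective differential onto $\C^N$.

Let $u_0\in\cF$ equal $u_e$ on each $e\in\cE$, and $u_*\circ x$ over $[0,1]$. Then $\Psi(u_0)=0$. Variations supported in the interior of $\gamma$ give the factor $\R^N$, by (2). Variations on $e\cup\bar e$ give the factor indexed by $e$. So there are $u_1,\dots,u_q\in\cF$, with $q=N+2N\#\cE$, such that
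\begin{equation}\label{spray}
z\in\R^q\longmapsto\Psi(u_0+z_1u_1+\dots+z_qu_q)
\end{equation}
has a nondegenerate zero at the origin.

\smallskip

\emph{Step 3: approximation.} We claim that every $u\in\cF$ is a $C^r$-limit of elements of $\cO(Y)\otimes_\K\R$. The module $\cO(Y)$ is free over $\cO(\A^1\smallsetminus S)$. Let $(b_j)$ be a basis. Since $x$ is \'etale, the $b_j$ restrict to a basis of the functions on each fibre. Therefore $u=\sum_j(c_j\circ x)\,b_j$, where the $c_j$ are smooth on $T\sqcup[0,1]$ and vanish near the vertices. It suffices to approximate a function $c$ supported on $[0,1]$, or compactly supported inside one edge of $T$.

In the first case, approximate $c$ in $C^r$ by a polynomial and extend it by zero near $T$. In the second case, make an affine change of variable that places the edge on the real axis, and put
\[
c_\varepsilon(x)=\frac1\pi\int\frac{\varepsilon\,c(\xi)\,d\xi}{(x-\xi)^2+\varepsilon^2}.
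\]
This is holomorphic off ${\rm supp}(c)\pm i\varepsilon$, hence near $T\sqcup[0,1]$ for small $\varepsilon>0$. On the edge it is the Poisson integral of $c$, and tends to $c$ in $C^r$. On compact sets disjoint from ${\rm supp}(c)$ it tends to zero with all derivatives.

In both cases $c$ is a $C^r$-limit of functions holomorphic near $T\sqcup[0,1]$. Each bounded component of the complement of a thin closed neighbourhood of this set contains a point of $S$. By Runge's theorem and the Cauchy estimates, $c$ is a $C^r$-limit of rational functions with poles in $S\cup\{\infty\}$. This approximates $u$ by elements $\tilde u\in\cO(Y)\otimes_\K\C$. Averaging $\tilde u(y)$ and $\overline{\tilde u(\bar y)}$ proves the claim.

Now replace $u_0,\dots,u_q$ by such approximations. The coefficients of the polynomial map \eqref{spray} change by as little as we wish, so the map still has a zero close to the origin. We obtain $u\in\cO(Y)\otimes_\K\R$ with $\Psi(u)=0$, arbitrarily close to $u_*\circ x$ over $[0,1]$.

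\smallskip

\emph{Step 4: algebraic coefficients.} The regular form $\Lambda_n(u)\,dx$ has integral zero on each $e\in\cE$, and by conjugation on every edge of $\Gamma$. All its periods on $Y(\C)$ therefore vanish. Its primitive $G_n$ is single valued and has at worst poles at the punctures, so it is a regular function. Normalize $G_n$ to vanish at one endpoint of $\gamma$. It then vanishes at the other endpoint too. It is real on $\gamma$, so $G_n\in\cO(Y)\otimes_\K\R$.

Write $u,G_1,\dots,G_N$ as real linear combinations of finitely many elements of a $\K$-basis of $\cO(Y)$. The endpoints of $\gamma$ are $\K$-points. The conditions $\Lambda_n(u)=G_n'$ and $G_n|_{\partial\gamma}=0$ are thus finitely many polynomial equations over $\K$ in the coefficients. The field $\K$ is real closed. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, any open box with rational vertices that contains a real solution contains a solution over $\K$. This completes the proof.
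\end{proof}

\subsection{Prescribing several coefficients}

Let $J\subset\Z_{\geq0}$ be finite and put $J_+=J\smallsetminus\{0\}$. A metric in $\cB$ is \emph{$J$-regular} if the functions
\[
\frac{\delta L_n}{\delta F}=\rho^2\,\frac{\delta L_n}{\delta f},\qquad n\in J_+,
\]
evaluated on it, are linearly independent on $(0,1)$. Write $a_J=(a_{2n})_{n\in J}$, and let $\Omega_J\subset\R^J$ be the set of values of $a_J$ on $J$-regular metrics.

\begin{lem}\label{openlem}
The set $\Omega_J$ is open in $\R^J$ and dense in $a_J(\cB)$.
\end{lem}

\begin{proof}
The coefficient $a_0=4\lambda^2\int_0^1h\,dx$ does not depend on $F$ and has nonzero derivative in $H$. At a $J$-regular metric, variations of $F$ give all directions in $\R^{J_+}$. So $a_J$ is submersive there, and $\Omega_J$ is open.

Fix distinct points $x_m\in(0,1)$, $m\in J_+$. By Corollary~\ref{indep}, the determinant of the matrix $\big((\delta L_n/\delta f)(x_m)\big)$ is a nonzero Laurent polynomial in the jets of $f$ and $h$ at these points. An arbitrarily small perturbation of any metric in $\cB$ makes it nonzero.
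\end{proof}

\begin{prop}\label{realize}
Let $Y$ be an admissible curve, and let $\varphi_n\in\cO(Y)$, $n\in J$, be such that the vector with entries $P_n=\int_\gamma\varphi_n\,dx$ lies in $\Omega_J$. There is an algebraic metric in $\cB$, whose curve is the smooth completion of $Y$, such that $a_{2n}=P_n$ and $\alpha_{2n}\,dt-\varphi_n\,dx$ is the differential of a rational function for all $n\in J$.
\end{prop}

\begin{proof}
Choose a $J$-regular $(\lambda_*,F_*,H_*)$ with $a_J=(P_n)$. Let $r$ exceed the orders of all $L_n$ and $\delta L_n/\delta F$ with $n\in J$. There are test functions $v_m$, $m\in J_+$, for which the matrix $\big(\int(\delta L_n/\delta F)\,v_m\,dx\big)$ is invertible. The implicit function theorem gives a neighbourhood $\cU$ of $(\lambda_*,H_*)$ in $\R\times C^r$ with the following property. For each $(\lambda,H)\in\cU$ with $H$ smooth, there is $F_1=F_*+\sum z_mv_m$ such that $(\lambda,F_1,H)\in\cB$ is $J$-regular and has $a_{2n}=P_n$ for $n\in J_+$.

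We first fix $\lambda$ and $H$. Take $\lambda\in\Q$ close to $\lambda_*$. If $0\notin J$, take $H\in\Q[x]$ close to $H_*$. If $0\in J$, add a small constant to $H_*$ so that $4\lambda^2\int_0^1(\rho+\rho^2H_*)\,dx=P_0$. Then let $H$ be the function given by Proposition~\ref{keyprop} for $u_*=H_*$ and the single polynomial
\[
\Lambda=4\lambda^2(\rho+\rho^2u)-\varphi_0,\qquad \delta\Lambda/\delta u=4\lambda^2\rho^2\neq0 .
\]
This settles the claims for $n=0$, whatever $F$ is. In either case we can arrange that $(\lambda,H|_\gamma)\in\cU$ and that $1+\rho H$ has no zero on $x^{-1}([0,1])$. Enlarge $S$ so that $1+\rho H$ is a unit of $\cO(Y)$.

By Lemma~\ref{spherelem}, the expressions
\[
\Lambda_n=\lambda^{2-n}L_n(F,H)-\varphi_n,\qquad n\in J_+,
\]
are now differential polynomials in $F$ with coefficients in $\cO(Y)$. The function $F_1$ attached to $(\lambda,H|_\gamma)$ satisfies both hypotheses of Proposition~\ref{keyprop}. We obtain $F\in\cO(Y)$ with $1+\rho F>0$ on $\gamma$, such that each $\Lambda_n(F)\,dx$ is exact and has integral zero over $\gamma$. (If $J_+$ is empty, take $F=0$.) The metric $(\lambda,F,H)$ has $A_1=A_2=\lambda h$, $A_3=\lambda f$ and $\nu=\lambda^2h\,dx$. These data are defined over a number field contained in $\K$, so the metric is algebraic.
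\end{proof}

\begin{thm}\label{simthm}
A vector $P\in\Omega_J$ is the value of $a_J$ on an algebraic Bianchi IX metric on $\bS^4$ if and only if all its entries lie in $\cP^1$. It is the value on a rational one if and only if all its entries lie in $\cP^{\log}$. In particular, for any real $1$-periods $P_0,\dots,P_N$, there is an algebraic Bianchi IX metric on $\bS^4$ with $a_{2n}-P_n\in\Q$ for $0\leq n\leq N$.
\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{periodthm}. They are sufficient by Lemma~\ref{normal} and Proposition~\ref{realize}. The set $\Omega_J$ is open and nonempty by Lemma~\ref{openlem}, so it contains a rational translate of any vector.
\end{proof}

\subsection{The set of values of one coefficient}

Recall that $I_0=(0,\infty)$, $I_2=(-\infty,\frac{11}{90}]$, and $I_n=\R$ for all other $n$.

\begin{lem}\label{rangelem}
The range of $a_{2n}$ is $I_n$, both on $\cB$ and on the set of all Riemannian metrics on $\bS^4$. The set $\Omega_{\{n\}}$ is the interior of $I_n$.
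\end{lem}

\begin{proof}
The case $n=0$ follows by scaling, so let $n\geq1$. For any metric on $\bS^4$, the formula for $a_4$ (see \cite{CC,Gil}) and the Gauss--Bonnet theorem give
\[
a_4=\frac{11}{90}-\frac1{320\pi^2}\int|{\rm Weyl}|^2\,d{\rm vol}.
\]
Thus $a_{2n}\in I_n$ always holds.

Fix $c>0$ and consider \eqref{biax} for $x\in[0,\ell]$, with $f=c$ and $h=1$ on $[1,\ell-1]$. Extend $f$ and $h$ smoothly to $[0,1]$, independently of $\ell$, so that they are positive for $x>0$ and equal to $x$ near $0$. Use the mirror image at the other end. Rescaling $x$ by $\ell$ shows that this metric is in $\cB$, with $\lambda=\ell$. It has
\[
a_{2n}={\rm const}+(\ell-2)\,p_n(c).
\]
By Lemma~\ref{plem}, this tends to $-\infty$ with $\ell$ when $c$ is small. For $n=1$ and $c>4$ it tends to $+\infty$. For $n\geq2$, formulas \eqref{spheres} and \eqref{mellin} give
\[
a_{2n}(\lambda g_{\rho,\rho})=\frac{2\lambda^{2-n}}{3\,(n-2)!}\Big(\frac{|B_{2n}|}{n}+\frac{|B_{2n-2}|}{n-1}\Big).
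\]
This is $11/90$ for $n=2$, and takes every positive value for $n\geq3$. Since $\cB$ is convex, $a_{2n}(\cB)=I_n$.

Let $P$ be an interior point of $I_n$. Choose a segment $g_\vartheta$, $\vartheta\in[0,1]$, of triples in $\cB$ with $a_{2n}(g_0)<P<a_{2n}(g_1)$. We translate the whole segment by two small perturbations of $(F,H)$, with disjoint supports near two points $x_1,x_2\in(0,1)$. Write $E=\delta L_n/\delta f$, which is nonzero by Corollary~\ref{indep}. The first perturbation makes $E(g_0)(x_1)\neq0$. The rational function $\vartheta\mapsto E(g_\vartheta)(x_1)$ then has finitely many zeros. The second perturbation makes $E(g_\vartheta)(x_2)\neq0$ at each of these zeros. Now every $g_\vartheta$ is $\{n\}$-regular, and one of them has $a_{2n}=P$. So $\Omega_{\{n\}}$ contains the interior of $I_n$, and being open it equals the interior.
\end{proof}

\begin{thm}\label{mainthm}
Let $n\geq0$. The set of values of $a_{2n}$ on algebraic Bianchi IX metrics on $\bS^4$ is $\cP^1\cap I_n$. The set of values on rational ones is $\cP^{\log}\cap I_n$.
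\end{thm}

\begin{proof}
The values lie in these sets by Theorem~\ref{periodthm} and Lemma~\ref{rangelem}. Those in the interior of $I_n$ are attained by Theorem~\ref{simthm} with $J=\{n\}$, again using Lemma~\ref{rangelem}. The remaining value $a_4=11/90$ is attained by the round metric, which is rational.
\end{proof}

\section{The motives}

We work in Voevodsky's category of geometric motives over a number field \cite{Voe}, with coefficients in $\Z$ or $\Q$. A motive is \emph{mixed Tate} if it lies in the thick subcategory generated by the Tate objects. For a closed subvariety $X'\subset X$, the relative motive $\m(X,X')$ is the cone of $\m(X')\to\m(X)$.

\subsection{The motive after time integration}

\begin{thm}\label{curvemot}
Let $g$ be an algebraic Bianchi IX metric. Work over a number field containing $k$, over which $C$ has a point and all points of $\Delta$ are rational. The motive $\m(C^\circ,\partial\gamma)$, which has every $a_{2n}$ as a period, is mixed Tate if and only if $C$ has genus zero.

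Moreover, for every $N$ there is an algebraic Bianchi IX metric on $\bS^4$ for which none of the classes $[\alpha_{2n}\,dt]\in H^1(C^\circ,\C)$, $0\leq n\leq N$, lies in a Hodge substructure of mixed Tate type.
\end{thm}

\begin{proof}
The triangle of the pair and the Gysin triangle relate $\m(C^\circ,\partial\gamma)$ to $\m(C)$ and to twists of motives of rational points. So one is mixed Tate exactly when the other is. In genus zero $C\simeq\P^1$. In positive genus $H^1(C)$ is nonzero of odd weight, so $\m(C)$ is not mixed Tate.

For the second claim, use the admissible curve $y^2=1+x^3$, $y\neq0$, with $y>0$ on $\gamma$. Let $J=\{0,\dots,N\}$ and $\varphi_n=1/y+r_n$, with $r_n\in\Q$ chosen so that the vector of integrals lies in $\Omega_J$. Proposition~\ref{realize} gives a metric with $[\alpha_{2n}\,dt]=[dx/y]$ for $n\in J$. This is a nonzero class in $H^1(C)$, a simple rational Hodge substructure of $H^1(C^\circ)$ of weight one. Any rational substructure whose complexification contains the class must contain $H^1(C)$.
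\end{proof}

\begin{rem}
By Theorem~\ref{mainthm}, if $a_{2n}$ were a mixed Tate period for all algebraic Bianchi IX metrics, even for a single $n$, then every real $1$-period would be one. This would contradict Grothendieck's period conjecture. None of the theorems above uses that conjecture.
\end{rem}

\subsection{The motive at fixed time}

Let $n\geq1$, and let $k$ be any number field containing nonzero values $w_1,w_2,w_3$ of the scale factors. With $w=w_1w_2w_3$, the quadratic form of \cite{FFM3} is
\[
Q=w^{-1}\big(\zeta_1^2+w_1^2\zeta_2^2+w_2^2\zeta_3^2+w_3^2\zeta_4^2\big)+\zeta_5^2+\dots+\zeta_{2n+2}^2 .
\]
Over $k$ we have
\begin{equation}\label{diag}
Q\simeq4\langle w\rangle\perp(2n-2)\langle1\rangle ,
\end{equation}
so the signed discriminant of $Q$ is $(-1)^{n+1}$. Let $Z\subset\P^{2n+1}$ be the quadric $Q=0$, let $V$ be its complement, and let $U=\{Q\neq0\}\subset\A^{2n+2}$. The motive of \cite[Theorem 4.3]{FFM3} is $M_n=\m(X,\Sigma\cap X)$, where
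\[
X=\A^1\times(\A^1\smallsetminus\{\pm1\})\times U .
\]
Here $\mu_1,\mu_2$ are the first two coordinates, and $\Sigma$ is the union of the hyperplanes $\mu_i=0$ and $\mu_i=1$.

\begin{rem}
The substitution that defines $\mu_1,\mu_2$ in \cite{FFM3} maps the range of the Euler angles onto a quarter disc, rather than the unit square used in \cite[Theorem 3.7]{FFM3}. One can avoid the angular variables altogether. The integral over the sphere $\sum\zeta_i^2=1$ in \cite[Proposition 3.4]{FFM3} does not depend on $\eta$ and $\psi$, so it equals $2\pi^{n+1}\alpha_{2n}$. Fixing both angles with sine $3/5$ and cosine $4/5$ exhibits this number as a period of $\m(U)$. Theorem~\ref{quadthm} applies to $\m(U)$ as well as to $M_n$.
\end{rem}

\begin{lem}\label{prodlem}
With integral coefficients, $M_n\simeq\m(U)(1)[2]^{\oplus2}$.
\end{lem}

\begin{proof}
The hyperplane $\mu_2=1$ does not meet $X$. The pair $(X,\Sigma\cap X)$ is therefore the product of $(\A^1,\{0,1\})$, $(\A^1\smallsetminus\{\pm1\},\{0\})$ and $U$. The first two pairs have motives $\Z[1]$ and $\Z(1)[1]^{\oplus2}$. The K\"unneth formula gives the result.
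\end{proof}

The next statement is in the spirit of \cite{BV}, where the motive of the affine quadric $Q=1$ is shown to determine $Q$.

\begin{prop}\label{hypprop}
With integral coefficients, $\m(U)$ is mixed Tate if and only if $Q$ is hyperbolic over $k$.
\end{prop}

\begin{proof}
The variety $U$ is the complement of the zero section in $\cO(-1)|_V$. There are Gysin triangles
\begin{gather}
\m(U)\to\m(V)\xrightarrow{\ c_1\ }\m(V)(1)[2]\to\m(U)[1],\label{gys1}\\
\m(V)\to\m(\P^{2n+1})\to\m(Z)(1)[2]\to\m(V)[1],\label{gys2}
\end{gather}
where $c_1$ is multiplication by the first Chern class of this line bundle. If $\m(V)$ is mixed Tate, so is $\m(U)$. Conversely, by the octahedral axiom, the cone of $c_1^{2n+2}$ is an iterated extension of twists and shifts of $\m(U)$. Since $\dim V=2n+1$, we have $c_1^{2n+2}=0$, so $\m(V)[1]$ is a summand of this cone. Together with \eqref{gys2}, this shows that $\m(U)$ is mixed Tate if and only if $\m(Z)$ is.

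If $Q\simeq\langle1,-1\rangle\perp Q'$, then Rost's decomposition \cite[Proposition 2]{Rost} reads
\[
\m(Z)\simeq\Z\oplus\m(Z')(1)[2]\oplus\Z(d)[2d],
\]
where $Z'$ is the quadric of $Q'$ and $d=\dim Z$. By induction, a hyperbolic form has a mixed Tate quadric.

Now suppose that $\m(Z)$ is mixed Tate. The Chow groups of a smooth projective variety with mixed Tate motive surject onto its Chow groups over any field extension \cite[\S6 and Theorem 7.2]{Tot}. Hence $Z$ has a zero-cycle of degree one. By Springer's theorem on extensions of odd degree \cite[Chapter VII]{Lam}, $Q$ is isotropic. Rost's decomposition then shows that $\m(Z')$ is mixed Tate, and induction on the dimension shows that $Q$ is hyperbolic.
\end{proof}

Let $\chi$ be the rank one Artin motive, with rational coefficients, of the character of $k(\sqrt{-1})/k$. It is trivial when $\sqrt{-1}\in k$.

\begin{thm}\label{quadthm}
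Over $k$, with rational coefficients,
\[
\m(U)\simeq\big(\Q\oplus\Q(1)[1]\big)\otimes\big(\Q\oplus\chi^{\otimes(n+1)}(n+1)[2n+1]\big),
\]
and $M_n\simeq\m(U)(1)[2]^{\oplus2}$. These motives are mixed Tate with rational coefficients if and only if $n$ is odd or $\sqrt{-1}\in k$. With integral coefficients, they are mixed Tate if and only if one of the following holds:
\begin{enumerate}
\item $n$ is even and $\sqrt{-1}\in k$;
\item $n\equiv1\pmod4$ and $-1$ is a sum of two squares in $k$;
\item $n=3$ and $w_1w_2w_3$ is negative at every real place of $k$;
\item $n\equiv3\pmod4$, $n\geq7$, and $k$ has no real place.
\end{enumerate}
\end{thm}

\begin{proof}
The form $Q$ trivializes $\cO(2)|_V$, so $2c_1=0$. With rational coefficients \eqref{gys1} therefore splits, and $\m(U)\simeq\m(V)\oplus\m(V)(1)[1]$.

Over $\bar k$ the quadric $Z$ is cellular. Its rational Chow groups have a basis formed by the powers of the hyperplane class and the difference of the classes of the two families of maximal linear subspaces. The Galois group fixes the powers, and acts on the difference through the character of the signed discriminant $(-1)^{n+1}$. Galois descent for rational Chow groups gives
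\[
\m(Z)\simeq\Big(\bigoplus_{j=0}^{2n}\Q(j)[2j]\Big)\oplus\chi^{\otimes(n+1)}(n)[2n].
\]
The middle map of \eqref{gys2} is intersection with $Z$. It kills the summand $\Q$ of $\m(\P^{2n+1})$, and maps the remaining summands isomorphically onto the twist of the sum in parentheses. Hence $\m(V)\simeq\Q\oplus\chi^{\otimes(n+1)}(n+1)[2n+1]$. With Lemma~\ref{prodlem} this proves the formulas.

The composition factors of the $\ell$-adic realization of a mixed Tate motive are powers of the cyclotomic character. Over a number field no such power has order two. This proves the criterion for rational coefficients.

For integral coefficients, Lemma~\ref{prodlem} and Proposition~\ref{hypprop} reduce the problem to deciding when \eqref{diag} is hyperbolic. If $n$ is even, the discriminant forces $\sqrt{-1}\in k$. This condition suffices, since each $\langle a,a\rangle$ is then hyperbolic.

Let $n=2m+1$. Then $Q$ is a sum of $m+1$ scalar multiples of the norm form $4\langle1\rangle$ of the quaternion algebra $(-1,-1)_k$. Its discriminant is trivial, and its Clifford invariant is $m+1$ times the Brauer class of $(-1,-1)_k$. Its signature at a real place $v$ is $4(m+{\rm sign}_v\,w)$. By the Hasse--Minkowski classification \cite[Chapter VI]{Lam}, $Q$ is hyperbolic exactly when these invariants vanish. For even $m$, the Clifford invariant vanishes if and only if $-1$ is a sum of two squares, and then $k$ has no real place. This is (2). For odd $m$ only the signatures remain, and they give (3) when $m=1$ and (4) when $m\geq3$.
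\end{proof}

\begin{rem}
A field containing $\sqrt{-1}$ satisfies these conditions for every $n$, which recovers \cite[Theorem 4.3]{FFM3} without adjoining square roots of the scale factors. For $k=\Q$, the presence of forms of Tate motives was observed in \cite{FM} and \cite[Remark 4.4]{FFM3}. Theorem~\ref{quadthm} shows that over $\Q$ the motive is never mixed Tate integrally, and is mixed Tate rationally exactly for odd $n$.
\end{rem}

\end{document}
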